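# A Short Proof of Test-Data Piling under Covariance Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Ahn and Jung proved that, in high-dimensional binary classification with heterogeneous spiked covariances, test data projected onto a signal subspace concentrate on two parallel affine subspaces. Their proof computes the random limits of the sample eigenvalues and of the coordinates of the sample eigenvectors. We give a proof that needs none of these limits. Once its component in the leading eigenspace is removed, a centered test observation has asymptotically the same inner product with all training observations of a class. Its projection onto the sample space must therefore approach a multiple of the maximal data piling direction. The argument uses only Chebyshev's inequality and the Cauchy–Schwarz inequality. It covers all spike and tail regimes at once, and applies to every subspace of the sample space that contains the maximal data piling direction.

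## 1. Introduction

A classifier can fit its training data exactly and still predict well. One setting in which this can be seen geometrically is the High-Dimension Low-Sample-Size (HDLSS) regime of Hall, Marron and Neeman (2005), where the dimension $p$ diverges and the sample size $n$ stays fixed. Here the training data of two classes can be projected onto just two points. The *maximal data piling* direction $\mathbf w_{\rm MDP}$ of Ahn and Marron (2010) places these points as far apart as possible.

Chang, Ahn and Jung (2021) discovered that independent test data also pile, in the limit, when the classes share a spiked covariance matrix. Kim, Ahn and Jung (2022), hereafter KAJ, allowed the two covariance matrices to differ. Their main theorem, Theorem 3.1 of that paper, concerns a subspace $\mathcal S$ spanned by $\mathbf w_{\rm MDP}$ and selected sample eigenvectors. It states that test data projected onto $\mathcal S$ approach two explicit parallel affine subspaces, one for each class.

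In this work, we derive that theorem directly from the property that defines $\mathbf w_{\rm MDP}$: up to scale, it is the only vector in the sample space on which the training data pile.

### 1.1. Main Contributions

The proof in KAJ has several stages.

1. It finds the random limit of the dual scatter matrix (their Lemmas G.1 and G.2).
2. It diagonalizes this limit, separately for equal and unequal tail eigenvalues (Lemmas B.1 and B.2).
3. It finds the limiting inner products of the sample eigenvectors with the sample mean difference (Lemma G.3).
4. It computes the limits of the training piling distance and of each coordinate of a test observation, and checks that the random terms cancel (Appendix G.3).

We remove the leading eigenspace *before* taking limits. This costs nothing, because the affine subspaces in the theorem are parallel to the projection of that eigenspace. The remaining inner products have deterministic limits (Lemma A.1), and the theorem follows from them in three short steps. Stages 2–4 disappear, and so does the division into cases.

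The proof is self-contained, and the conclusion is somewhat stronger than the original. It holds for the whole sample space and for any selection of sample eigenvectors. It also does not require the angles between the leading eigenvectors of the two classes to converge.

### 1.2. Related Works

The theorem and its constants are due to KAJ, whose proof is the only one we know for heterogeneous covariances. The homogeneous case is due to Chang, Ahn and Jung (2021), and its multi-category analogue to Kim, Chang, Ahn and Jung (2024). The point of the affine subspace that we compare with the test observation is a finite-$p$ version of the point used by KAJ.

Our tools are standard. Lemma A.1 is a form of the geometric representation of Hall, Marron and Neeman (2005), with the $\rho$-mixing variance argument of Jung and Marron (2009). Jung, Sen and Marron (2012) split strongly spiked data into a random leading part and an asymptotically rigid remainder. Aoshima and Yata (2019) projected out leading eigenspaces in order to construct classifiers. Bounding a Gram matrix below by its tail part is familiar from work on benign overfitting (Bartlett et al., 2020), and Nakayama (2026) uses it for support vector machines in a spiked HDLSS model. What we add is the observation that these facts identify the projected test residual through the piling of the training data.

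### 1.3. Organization

Section 2 describes the model. Section 3 explains the mechanism in an example and states the theorem. All proofs are in Appendix A.

## 2. Heterogeneous Covariance Models

Write $\pi(X)\in\{1,2\}$ for the class of an observation $X$. Class $k$ has an absolutely continuous law on $\mathbb R^p$, with mean $\boldsymbol\mu_{(k)}$ and a covariance matrix whose eigenpairs are $(\lambda_{(k),r},\mathbf u_{(k),r})$, $1\le r\le p$. An observation from this class can be written as
$$
X=\boldsymbol\mu_{(k)}+\sum_{r=1}^p\lambda_{(k),r}^{1/2}\,z_r\,\mathbf u_{(k),r},
$$
where the scores $z_r$ are uncorrelated, with mean zero and variance one. We use the first three assumptions of KAJ.

**Assumption 1.** The vector $\boldsymbol\mu=\boldsymbol\mu_{(1)}-\boldsymbol\mu_{(2)}$ satisfies $p^{-1/2}\|\boldsymbol\mu\|\to\delta>0$.

**Assumption 2.** There are fixed integers $m_k\ge0$, exponents $\beta_k\in[0,1]$ and positive constants $\sigma_{k,r},\tau_{k,r}$ such that
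$$
\lambda_{(k),r}=\begin{cases}\sigma_{k,r}^2p^{\beta_k}+\tau_{k,r}^2,& r\le m_k,\\ \tau_{k,r}^2,& r>m_k.\end{cases}
$$
Moreover, $M:=\sup_{k,r}\tau_{k,r}^2<\infty$ and $p^{-1}\sum_{r\le p}\tau_{k,r}^2\to\tau_k^2>0$. The classes are labeled so that $\tau_1\ge\tau_2$.

**Assumption 3.** In each class, the scores are the first $p$ terms of an infinite sequence that is $\rho$-mixing after some permutation $\varpi$ of its indices. Their fourth moments are at most a constant $K$.

Let $\rho(l)\downarrow0$ be the mixing coefficients, with $\rho(0)=1$. By definition, $\rho(l)$ bounds the absolute correlation between square-integrable functions of two scores whose permuted positions are at least $l$ apart. We need only the consequence
$$
|\operatorname{Cov}(z_r^2,z_s^2)|\le K\rho(|\varpi(r)-\varpi(s)|).\tag{1}
$$

The *common leading eigenspace* $\mathcal U$ is spanned by the vectors $\mathbf u_{(k),r}$ with $r\le m_k$ and $k=1,2$. If $\beta_k<1$, the vectors of class $k$ may be left out, as in Appendices C and F of KAJ. Our proof covers both conventions. Let $m=\dim\mathcal U\le m_1+m_2$, and let the columns of $\mathbf U_1$ be an orthonormal basis of $\mathcal U$. Write $P_{\mathcal V}$ for the orthogonal projection onto a subspace $\mathcal V$, and put
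$$
Q=\mathbf I_p-P_{\mathcal U}.
$$
As in KAJ, we suppose throughout that the angle between $\boldsymbol\mu$ and $\mathcal U$ has a limit $\varphi\in(0,\pi/2]$, with $\varphi=\pi/2$ if $m=0$. Thus
$$
p^{-1}\|Q\boldsymbol\mu\|^2\to\Delta:=(1-\cos^2\varphi)\delta^2.\tag{2}
$$
Nothing else from their Assumptions 4 and 5 is needed.

The training data $X_1,\dots,X_n$ are independent, and a fixed number $n_k\ge1$ of them belong to class $k$. Put $\eta_k=n_k/n$. Let $\bar X$ be the overall sample mean, and let $\mathbf d$ be the sample mean of class 1 minus that of class 2. The *sample space* is
$$
\mathcal S_{\mathcal X}=\operatorname{span}\{X_i-\bar X:1\le i\le n\}=\Big\{\sum_{i=1}^na_iX_i:\sum_{i=1}^na_i=0\Big\}.
$$

We take $p\ge n$, so the training data are almost surely affinely independent. The within-class scatter matrix $\mathbf S_W$ then has rank $n-2$, and its range is spanned by the within-class differences $X_i-X_j$. Let $\hat{\mathbf u}_1,\dots,\hat{\mathbf u}_{n-2}\in\mathcal S_{\mathcal X}$ be its eigenvectors for the positive eigenvalues, in decreasing order.

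The direction $\mathbf w_{\rm MDP}\in\mathcal S_{\mathcal X}$ is the normalized component of $\mathbf d$ orthogonal to the range of $\mathbf S_W$. Set $\kappa_{\rm MDP}=p^{-1/2}\mathbf w_{\rm MDP}^\top\mathbf d>0$. The piling of the training data is the identity
$$
p^{-1/2}(X_i-X_j)^\top\mathbf w_{\rm MDP}=
\begin{cases}0,&\pi(X_i)=\pi(X_j),\\ \kappa_{\rm MDP},&\pi(X_i)=1,\ \pi(X_j)=2.\end{cases}\tag{3}
$$

## 3. Data Piling of Independent Test Data

Let $Y$ be a test observation, independent of the training data.

### 3.1. Illustration of Second Data Piling

The mechanism is exact in the following idealized configuration, which is not used in the proof.

**Example 1.** Put $X_0=Y$. Suppose that each $X_i$, $0\le i\le n$, is the sum of its class mean, an arbitrary vector of $\mathcal U$, and a noise vector. Suppose also that the noise vectors are orthogonal to one another, to $\mathcal U$ and to $\boldsymbol\mu$, and have squared length $p\tau_k^2$ in class $k$. For distinct training observations $X_i,X_j$ of class $k$,
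$$
p^{-1}(X_i-X_j)^\top Q(Y-\bar X)=-\tau_k^2/n+\tau_k^2/n=0.
$$
So the *training* data pile on the vector $Q(Y-\bar X)$. The projection of this vector onto $\mathcal S_{\mathcal X}$ is therefore a multiple of $\mathbf w_{\rm MDP}$, whatever the components in $\mathcal U$ may be.

### 3.2. The Signal Subspace $\mathcal S$

KAJ work with
$$
\mathcal S=\operatorname{span}(\{\hat{\mathbf u}_i\}_{i\in\mathcal D},\mathbf w_{\rm MDP}).\tag{4}
$$
For $\beta_1=\beta_2=1$, they take $\mathcal D=\{1,\dots,m\}$ if $\tau_1=\tau_2$. If $\tau_1>\tau_2$, they take
$$
\mathcal D=\{1,\dots,k_0\}\cup\{k_0+n_1-m_1,\dots,n_1+m_2-1\},
$$
where $k_0$ is a random integer determined by the leading training scores. Other index sets are used for weak spikes. Whatever $\mathcal D\subset\{1,\dots,n-2\}$ is, the subspace (4) satisfies
$$
\mathbf w_{\rm MDP}\in\mathcal S\subset\mathcal S_{\mathcal X},\tag{5}
$$
and this is the only property of $\mathcal S$ that the theorem requires.

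### 3.3. Main Theorem

Write $Y_{\mathcal S}=p^{-1/2}P_{\mathcal S}Y$, $\bar X_{\mathcal S}=p^{-1/2}P_{\mathcal S}\bar X$ and $\mathbf U_{1,\mathcal S}=P_{\mathcal S}\mathbf U_1$. Define
$$
\nu_1=\frac{\eta_2\Delta-(\tau_1^2-\tau_2^2)/n}{\kappa_{\rm MDP}},\qquad
\nu_2=\frac{-\eta_1\Delta-(\tau_1^2-\tau_2^2)/n}{\kappa_{\rm MDP}}.
$$

**Theorem 3.1.** *Under Assumptions 1–3 and (2), the following hold for $k=1,2$.*

*(i) Conditionally on $\pi(Y)=k$, as $p\to\infty$,*
$$
\big\|p^{-1/2}P_{\mathcal S_{\mathcal X}}Q(Y-\bar X)-\nu_k\mathbf w_{\rm MDP}\big\|\xrightarrow{P}0 .
$$

*(ii) Let $\mathcal S$ be any possibly random subspace satisfying (5), and let*
$$
\mathcal L_k=\{\mathbf U_{1,\mathcal S}\mathbf t+\nu_k\mathbf w_{\rm MDP}+\bar X_{\mathcal S}:\mathbf t\in\mathbb R^m\}.
$$
*Then, for every $\epsilon>0$,*
$$
\lim_{p\to\infty}\mathbb P\Big(\inf_{a\in\mathcal L_k}\|Y_{\mathcal S}-a\|>\epsilon\ \Big|\ \pi(Y)=k\Big)=0 .
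$$

With $\mathcal S$ as in (4), part (ii) is Theorem 3.1 of KAJ, for both equal and unequal tails. It also contains their versions for weak spikes and for one strongly and one weakly spiked class.

KAJ note alongside their theorem that the two affine subspaces do not overlap. This fact is not used in our proof, but it too can be checked without spectral limits.

**Proposition 3.2.** *Let $\mathcal S$ be as in (4), with $|\mathcal D|\ge m$. For each $p\ge n$, the parallel affine subspaces $\mathcal L_1$ and $\mathcal L_2$ are almost surely $m$-dimensional and disjoint.*

**Remark 1.** The spectral analysis in KAJ also shows that the eigenvectors outside $\mathcal D$ are asymptotically orthogonal to $\mathcal U$. That is a separate result, which they use to study optimal and ridged directions. We neither use nor reprove it.

## Appendix A. Proofs of Main Results

Condition on $\pi(Y)=k$ and put $X_0=Y$. For $0\le i\le n$, let $c_i=\pi(X_i)$ and
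$$
\mathbf x_i=p^{-1/2}\big(X_i-\eta_1\boldsymbol\mu_{(1)}-\eta_2\boldsymbol\mu_{(2)}\big),\qquad
b_i=\begin{cases}\eta_2,&c_i=1,\\-\eta_1,&c_i=2.\end{cases}
$$
Then $\mathbb E\,\mathbf x_i=p^{-1/2}b_i\boldsymbol\mu$ and $\sum_{i=1}^nb_i=0$. Write $\bar{\mathbf x}=n^{-1}\sum_{i=1}^n\mathbf x_i$, so that $\mathbf x_0-\bar{\mathbf x}=p^{-1/2}(Y-\bar X)$.

### A.1. Preliminary Lemma

**Lemma A.1.** *For $0\le i,j\le n$,*
$$
\mathbf x_i^\top Q\,\mathbf x_j\xrightarrow{P}\Delta b_ib_j+\tau_{c_i}^2\mathbf 1\{i=j\}.
$$

*Proof.* Write $\sqrt p\,\mathbf x_i=b_i\boldsymbol\mu+\mathbf s_i+\boldsymbol\xi_i$, where $\mathbf s_i$ collects the first $m_{c_i}$ principal components of $X_i$ and $\boldsymbol\xi_i$ collects the rest. The $\boldsymbol\xi_i$ are independent and centered, with $\operatorname{Cov}(\boldsymbol\xi_i)\preceq M\mathbf I_p$. In particular, $\mathbb E\|P_{\mathcal U}\boldsymbol\xi_i\|^2\le mM$. Also, $Q\mathbf s_i=0$ if $\beta_{c_i}=1$, and $\mathbb E\|\mathbf s_i\|^2=o(p)$ otherwise. Hence
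$$
\big\|Q\mathbf x_i-p^{-1/2}(b_iQ\boldsymbol\mu+\boldsymbol\xi_i)\big\|\xrightarrow{P}0 .
$$
Since $\mathbf x_i^\top Q\,\mathbf x_j=(Q\mathbf x_i)^\top(Q\mathbf x_j)$, it suffices to find the limiting inner products of the vectors $p^{-1/2}(b_iQ\boldsymbol\mu+\boldsymbol\xi_i)$, whose norms are $O_P(1)$.

The mean terms contribute $\Delta b_ib_j$, by (2). The cross terms vanish by Chebyshev's inequality, because
$$
\mathbb E(p^{-1}\boldsymbol\xi_i^\top Q\boldsymbol\mu)^2\le \frac{M\|\boldsymbol\mu\|^2}{p^2}\to0,
\qquad
\mathbb E(p^{-1}\boldsymbol\xi_i^\top\boldsymbol\xi_j)^2\le \frac{M^2}{p}\to0\quad(i\ne j).
$$

Finally, $p^{-1}\|\boldsymbol\xi_i\|^2=p^{-1}\sum_{r=m_{c_i}+1}^p\tau_{c_i,r}^2z_r^2$, where the $z_r$ are the scores of $X_i$. Its mean tends to $\tau_{c_i}^2$. For each $r$ and each integer $L\ge1$, at most $2L$ indices $s$ satisfy $|\varpi(r)-\varpi(s)|<L$. So (1) gives
$$
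\operatorname{Var}(p^{-1}\|\boldsymbol\xi_i\|^2)\le M^2K\{2L/p+\rho(L)\}.
$$
Letting $p\to\infty$ and then $L\to\infty$ shows that the variance tends to zero. Thus $p^{-1}\|\boldsymbol\xi_i\|^2\xrightarrow{P}\tau_{c_i}^2$. $\square$

### A.2. Proof of Theorem 3.1

Set
$$
\mathbf e=Q(\mathbf x_0-\bar{\mathbf x})-\nu_k\mathbf w_{\rm MDP},\qquad \mathbf v=P_{\mathcal S_{\mathcal X}}\mathbf e .
$$
Part (i) is the assertion that $\|\mathbf v\|\xrightarrow{P}0$.

*Step 1: $\mathbf e$ is nearly orthogonal to the centered training data.* By Lemma A.1 and $\sum_{j=1}^nb_j=0$,
$$
\mathbf x_i^\top Q(\mathbf x_0-\bar{\mathbf x})\xrightarrow{P}\Delta b_ib_0-\tau_{c_i}^2/n,\qquad 1\le i\le n .
$$
This limit depends on $i$ only through its class. Since $\eta_1+\eta_2=1$, its value for class 1 minus its value for class 2 is
$$
\Delta b_0-(\tau_1^2-\tau_2^2)/n=\nu_k\kappa_{\rm MDP}.
$$
By (3), the numbers $\nu_k\mathbf x_i^\top\mathbf w_{\rm MDP}$ are also constant within each class, with exactly the same difference between classes. Subtracting, we get $(\mathbf x_i-\mathbf x_j)^\top\mathbf e\xrightarrow{P}0$ for all $1\le i,j\le n$. Averaging over $j$ gives
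$$
h_i:=(\mathbf x_i-\bar{\mathbf x})^\top\mathbf e\xrightarrow{P}0,\qquad 1\le i\le n.\tag{6}
$$

*Step 2: $\mathbf e$ is nearly orthogonal to their span.* Write $\mathbf v=\sum_{i=1}^na_i\mathbf x_i$ with $\sum_{i=1}^n a_i=0$. Let $\mathbf a,\mathbf b,\mathbf h\in\mathbb R^n$ have entries $a_i,b_i,h_i$. By Lemma A.1,
$$
\mathbf G:=(\mathbf x_i^\top Q\,\mathbf x_j)_{i,j=1}^n\xrightarrow{P}\Delta\mathbf b\mathbf b^\top+\operatorname{Diag}(\tau_{c_1}^2,\dots,\tau_{c_n}^2)\succeq\tau_2^2\mathbf I_n .
$$
Since $n$ is fixed, $\mathbf G\succeq(\tau_2^2/4)\mathbf I_n$ with probability tending to one. On this event,
$$
\|\mathbf v\|^2\ge\|Q\mathbf v\|^2=\mathbf a^\top\mathbf G\mathbf a\ge\frac{\tau_2^2}{4}\|\mathbf a\|^2,
$$
and therefore
$$
\|\mathbf v\|^2=\mathbf v^\top\mathbf e=\mathbf a^\top\mathbf h\le\|\mathbf a\|\,\|\mathbf h\|\le\frac{2}{\tau_2}\|\mathbf v\|\,\|\mathbf h\| .
$$
Thus $\|\mathbf v\|\le2\|\mathbf h\|/\tau_2$ with probability tending to one, and (6) proves (i).

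*Step 3: projection onto $\mathcal S$.* Take $\mathbf t=\mathbf U_1^\top(\mathbf x_0-\bar{\mathbf x})$, so that $\mathbf U_1\mathbf t=P_{\mathcal U}(\mathbf x_0-\bar{\mathbf x})$. By (5),
$$
Y_{\mathcal S}-\big(\mathbf U_{1,\mathcal S}\mathbf t+\nu_k\mathbf w_{\rm MDP}+\bar X_{\mathcal S}\big)
=P_{\mathcal S}Q(\mathbf x_0-\bar{\mathbf x})-\nu_k\mathbf w_{\rm MDP}
=P_{\mathcal S}\mathbf e=P_{\mathcal S}\mathbf v .
$$
Hence $\inf_{a\in\mathcal L_k}\|Y_{\mathcal S}-a\|\le\|\mathbf v\|$, simultaneously for all $\mathcal S$ satisfying (5). Part (ii) now follows from (i). $\square$

### A.3. Proof of Proposition 3.2

Suppose first that the training data are independent standard Gaussian vectors. The positive eigenvalues of $\mathbf S_W$ are then almost surely distinct. By rotation invariance, for a fixed index set $I$ of size $m$, the span of $\{\hat{\mathbf u}_i\}_{i\in I}$ is a uniformly distributed $m$-dimensional subspace. Almost surely, no nonzero vector of $\mathcal U$ is orthogonal to it.

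The exceptional data sets, over the finitely many choices of $I$, therefore have Lebesgue measure zero. By absolute continuity, they have probability zero in our model as well.

Outside this null set, suppose that $\mathbf u\in\mathcal U$ and that $P_{\mathcal S}\mathbf u$ is a multiple of $\mathbf w_{\rm MDP}$. Then $\hat{\mathbf u}_i^\top\mathbf u=0$ for all $i\in\mathcal D$, so $\mathbf u=0$. It follows that $\dim P_{\mathcal S}\mathcal U=m$ and $\mathbf w_{\rm MDP}\notin P_{\mathcal S}\mathcal U$. Since $\nu_1-\nu_2=\Delta/\kappa_{\rm MDP}>0$, the sets $\mathcal L_1$ and $\mathcal L_2$ are distinct translates of $P_{\mathcal S}\mathcal U$, and hence are disjoint. $\square$
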